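\documentclass[10pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\bp}{\bar{\phi}}
\newcommand{\tp}{\tilde{\phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}^{+}}
\newcommand{\dv}{\operatorname{div}}

\title[Stability of sedimentation fronts]{Long-Time Behavior towards Sedimentation Fronts for the Kynch--Navier--Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
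We consider a suspension settling in an infinite vertical tube in two or three dimensions. The concentration solves a viscous conservation law with an arbitrary, possibly non-convex, flux, and its weight drives an incompressible Stokes or Navier--Stokes flow. We prove that every weak solution starting from an integrable perturbation of a stably stratified profile becomes one-dimensional at an exponential rate, and that it is shadowed in $L^1$ by solutions of Kynch's equation. In particular, every front with the heavier mixture below is asymptotically stable in $L^1$ up to a shift. There is no restriction on the size of the perturbation, the amplitude of the front, the width of the tube or the strength of the buoyancy. The proof combines a two-point functional with a weighted relative entropy. In both, the work of the buoyancy force cancels exactly against the kinetic energy balance.
\end{abstract}

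\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kynch--Navier--Stokes system}
Let $d\in\{2,3\}$, let $\Sigma\subset\R^{d-1}$ be a bounded smooth domain, and let $\Omega=\Sigma\times\R$. We write $x=(y,z)\in\Omega$, with $z$ pointing upwards. In the Boussinesq approximation, a suspension of small heavy particles in $\Omega$ is described by
\begin{subequations}\label{KNS}
\begin{align}
&\phi_t+u\cdot\nabla\phi+f(\phi)_z=\Delta\phi, \label{KNS1}\\
&\Rey\,(u_t+u\cdot\nabla u)-\dv\big(2\mu(\phi)\nabla^su\big)+\nabla p=-\Lambda\phi\,e_z,\qquad \dv u=0, \label{KNS2}\\
&u=0,\qquad \partial_n\phi=0\qquad\text{on }\partial\Omega; \label{KNS3}
\end{align}
\end{subequations}
see \cite{AH,BWC} for models of this type. Here $\phi\in[0,1]$ is the particle concentration, $u$ is the volume-averaged velocity, and $\nabla^su$ is its symmetric gradient. We denote the vertical component of $u$ by $w$. The settling flux $f$ and the viscosity $\mu$ are arbitrary smooth functions on $[0,1]$, with $\mu_*:=\min\mu>0$. The constants $\Rey\ge0$ and $\Lambda>0$ measure inertia and buoyancy, and $\Rey=0$ is the Stokes case. Units are chosen so that the diffusivity and $|\Sigma|$ are both equal to $1$.

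We split the concentration into its horizontal mean and its fluctuation:
\[
\bp(t,z):=\int_\Sigma\phi(t,y,z)\,dy,\qquad \tp:=\phi-\bp .
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$. Every $u\in V$ satisfies
\begin{equation}\label{noflux}
\int_\Sigma w(y,z)\,dy=0\quad\text{for all }z\in\R .
\end{equation}
The initial data are assumed to satisfy
\begin{equation}\label{ic}
0\le\phi_0\le1,\qquad u_0\in H,\qquad \phi_0-\Psi_0(z)\in L^1(\Omega)\ \text{ for some non-increasing }\Psi_0:\R\to[0,1].
\end{equation}
Thus $\phi_0$ is unrestricted on any bounded part of the tube. We measure the size of the data by
\[
N:=1+\|\phi_0-\Psi_0\|_1+\Rey\,\|u_0\|^2 .
\]

\subsection{Sedimentation fronts and weak solutions}
Kynch's theory of sedimentation \cite{Ky} postulates that the concentration depends only on the height and that the mixture is at rest. Under this postulate \eqref{KNS} reduces to
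\begin{equation}\label{Kynch}
\Phi_t+f(\Phi)_z=\Phi_{zz}.
\end{equation}
We denote the semigroup of \eqref{Kynch} by $\mathcal S_t$. A \emph{sedimentation front} is a traveling wave $U(z-\sigma t)$ of \eqref{Kynch} with values in $[0,1]$ and with $\phi_-:=U(-\infty)>U(+\infty)=:\phi_+$. Its profile solves
\[
U'=f(U)-f(\phi_+)-\sigma(U-\phi_+),\qquad \sigma=\frac{f(\phi_-)-f(\phi_+)}{\phi_--\phi_+}.
\]
A front exists, and is decreasing, exactly when the graph of $f$ lies strictly below its chord on $(\phi_+,\phi_-)$. The sonic cases $\sigma=f'(\phi_\pm)$ are allowed. For the usual flux $f(\phi)=-\phi(1-\phi)^n$, every concentration $\phi_-\in(0,1)$ is joined to clear liquid by such a front. This is the interface observed in settling experiments \cite{MRS}.

Any horizontal variation of $\phi$ sets the mixture in motion, and the motion in turn deforms $\phi$. The question is whether this convection dies out, so that Kynch's postulate holds for large times. We study it for weak solutions. Let $\lambda_1>0$ be the first nonzero Neumann eigenvalue of $-\Delta$ on $\Sigma$, and set
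\[
\kappa:=\inf_{v\in V\setminus\{0\}}\frac{\mu_*\|\nabla v\|^2}{\Rey\,\|v\|^2}\in(0,\infty],\qquad \gamma_*:=\min\{\lambda_1,\kappa\}.
\]

\begin{definition}[Weak solution]\label{def:weak}
A pair $(\phi,u)$ is a weak solution to \eqref{KNS} with data \eqref{ic} if the following hold.
\begin{enumerate}[(i)]
\item $0\le\phi\le1$, $\phi(0)=\phi_0$ and $\phi-\Psi_0\in C([0,\infty);L^2)$. For every $T>0$, we have $\nabla\phi\in L^2(0,T;L^2)$, $u\in L^2(0,T;V)$ and $\Rey\,u\in L^\infty(0,T;H)$.
\item For every $\zeta\in H^1(\Omega)$ and a.e. $t$,
\begin{equation}\label{weak}
\langle\phi_t,\zeta\rangle+\int_\Omega\big(\nabla\phi\cdot\nabla\zeta-\phi\,u\cdot\nabla\zeta+\zeta f(\phi)_z\big)\,dx=0 .
\end{equation}
Equation \eqref{KNS2}, with initial value $u_0$, holds against divergence-free fields in $C_c^\infty([0,\infty)\times\Omega)$.
\item There is a function $K:[0,\infty)\to[0,\infty)$, with $K(0)=\frac\Rey2\|u_0\|^2$ and $K\ge\frac\Rey2\|u\|^2$ a.e., such that for all $0\le s\le t$,
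\begin{equation}\label{energy}
K(t)+\int_s^tD\,d\tau\le K(s)-\Lambda\int_s^t\!\!\int_\Omega\tp\,w\,dx\,d\tau,\qquad D:=\max\{\mu_*\|\nabla u\|^2,\,2\kappa K\}.
\end{equation}
If $\Rey=0$, we take $K=0$ and $D=\mu_*\|\nabla u\|^2$.
\end{enumerate}
\end{definition}

A Leray-type solution that satisfies the strong energy inequality fulfills (iii), with $K$ equal to its kinetic energy outside a null set. This follows from \eqref{noflux} and the identity $2\|\nabla^su\|^2=\|\nabla u\|^2$. The form (iii) also allows an energy defect.

\subsection{Literature}
The large-time behavior of \eqref{Kynch} has been studied since the work of Il'in and Oleinik \cite{IO}. The $L^1$ stability of its fronts was treated by Osher and Ralston \cite{OR}, and was settled for all fluxes and all integrable perturbations by Freist\"uhler and Serre \cite{FS}. For scalar equations in several dimensions, Goodman \cite{Go} proved the stability of planar fronts under small perturbations. Kang and Oh \cite{KO} allowed large perturbations on $\R\times\mathbb T^{d-1}$, for fluxes close to that of Burgers and for fronts of moderate strength. None of these works includes a fluid velocity driven by the unknown.

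For sedimentation coupled to a Stokes or Navier--Stokes flow, B\"urger, Liu and Wendland \cite{BLW} derived energy estimates for several multidimensional models, with existence and stability results for some of them. The closest results on the long-time behavior of a front coupled to its own buoyancy concern the reactive Boussinesq system, which is a different model. There, Constantin, Kiselev and Ryzhik \cite{CKR} showed that solutions become planar when the strip is narrow and the Rayleigh number is small. Lewicka and Raoofi \cite{LR} treated three-dimensional channels, with a front speed close to the laminar one at small Rayleigh number.

To our knowledge, the nonlinear stability of sedimentation fronts for \eqref{KNS} has not been proved before, even for small perturbations. The difficulty is that $\bp_z$ does not decay in the presence of a front. Hence the coupling between $\tp$ and $u$ never becomes small, and for large $\Lambda$ it cannot be absorbed by the diffusion.

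\subsection{Main result}

\begin{theorem}\label{Main}
Assume \eqref{ic} and let $0<\gamma<\gamma_*$. There is a constant $C_N$, depending only on $\Sigma,f,\mu,\Rey,\Lambda,\gamma$ and $N$, such that every weak solution to \eqref{KNS} satisfies, for all $t\ge0$,
\begin{equation}\label{decay}
\|\tp(t)\|^2+K(t)+\int_t^\infty\big(\|\nabla\tp\|^2+\|\nabla u\|^2\big)\,d\tau\le C_Ne^{-2\gamma t}
\end{equation}
and
\begin{equation}\label{shadow}
\sup_{\tau\ge t}\big\|\bp(\tau)-\mathcal S_{\tau-t}\bp(t)\big\|_{L^1(\R)}\le C_Ne^{-\gamma t}.
\end{equation}
Moreover,
\begin{equation}\label{L1}
\lim_{t\to\infty}\|\tp(t)\|_1=0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{Front}
Let $U(z-\sigma t)$ be any sedimentation front, and let the data satisfy \eqref{ic} with $\Psi_0=U$. Then every weak solution satisfies
\[
\lim_{t\to\infty}\big\|\phi(t)-U(\cdot-\sigma t-X)\big\|_p=0\quad(1\le p<\infty),\qquad X:=\frac1{\phi_--\phi_+}\int_\Omega(\phi_0-U)\,dx .
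\]
\end{corollary}

\begin{remark}
The threshold $\gamma_*$ is the decay rate given by diffusion and viscosity alone. It does not depend on $f$, on $\Lambda$ or on the data. Theorem \ref{Main} also covers far-field states that are joined by a rarefaction, or by any composite of fronts and rarefactions. The diffusivity is constant throughout; we do not treat the degenerate diffusion of compressible sediments \cite{BWC}.
\end{remark}

\begin{remark}
The orientation in \eqref{ic} matters. Let $U$ be an \emph{increasing} traveling wave, and take $\Rey=0$ and $\mu=1$. In the moving frame, the linearization about $U$ is symmetric in $L^2(dx/U')$, with quadratic form
\[
-\int_\Omega U'\,|\nabla(g/U')|^2\,dx+\Lambda\|\nabla v_g\|^2 ,
\]
where $v_g$ is the Stokes velocity driven by $-g\,e_z$. For any nonzero $g\in C_c^\infty(\Omega)$, this is positive when $\Lambda$ is large. So top-heavy fronts are linearly unstable for large $\Lambda$.
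\end{remark}

\textit{Plan of the paper}: Section 2 states two a priori estimates and deduces \eqref{decay} and \eqref{shadow} from them. Section 3 introduces the two-point functional, and Section 4 uses it to prove the first estimate. The second is proved in Section 5. The appendices contain two basic bounds, the construction of weak solutions, and the proofs of \eqref{L1} and Corollary \ref{Front}.

\section{A priori estimates and proof of Theorem \ref{Main}}
From now on $(\phi,u)$ is a weak solution and $\gamma\in(0,\gamma_*)$ is fixed. Constants $c,C>0$ depend only on $\Sigma,f,\mu,\Rey,\Lambda,\gamma$; any further dependence is shown by a subscript. We often use
\begin{equation}\label{Poin}
\|\tp\|\le C\|\nabla_y\phi\|,\qquad \|\nabla\tp\|\le\|\nabla\phi\|,\qquad \|u\|^2+\|u\|_6^2+K\le CD .
\end{equation}
By \eqref{weak}, we have $\phi_t\in L^2(0,T;(H^1)')$. The usual chain rule therefore applies when we test with a Lipschitz function of a quantity in $L^2(0,T;H^1)$.

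\subsection{Global existence}
\begin{proposition}\label{exist}
For all data satisfying \eqref{ic}, the system \eqref{KNS} has a weak solution.
\end{proposition}
The proof is given in Appendix B. Uniqueness is neither claimed nor used.

\subsection{Construction of the reference wave}
Averaging \eqref{KNS1} over $\Sigma$, we find
\begin{equation}\label{mean}
\bp_t+f(\bp)_z-\bp_{zz}=S,\qquad S:=-\int_\Sigma\Big(u\cdot\nabla\phi+\big(f'(\phi)-f'(\bp)\big)\phi_z\Big)\,dy .
\end{equation}
For a time $t_0$ to be chosen, our reference wave is $\Phi(t):=\mathcal S_{t-t_0}\bp(t_0)$. The $L^1$ estimate of Lemma \ref{LKato} gives
\begin{equation}\label{drift}
\|\bp(t)-\Phi(t)\|_1\le\int_{t_0}^t\|S\|_1\,d\tau,\qquad \|S\|_1\le C\big(\|u\|+\|\tp\|\big)\|\nabla\phi\| .
\end{equation}
We measure the failure of stable stratification by the upward oscillation
\[
\osc\psi:=\sup_{z_1\le z_2}\big(\psi(z_2)-\psi(z_1)\big).
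\]

\begin{lemma}\label{L1D}
Let $\Phi$ solve \eqref{Kynch} for $t>t_0$, with values in $[0,1]$. Then $|\partial_z^k\Phi|\le C$ for $t\ge t_0+1$ and $k\le3$. If $\Phi(t_0)$ is uniformly continuous and $\osc\Phi(t_0)\le\varepsilon$, then $\Phi_z\le C\sqrt\varepsilon$ for $t\ge t_0+1$.
\end{lemma}

\begin{proof}
The first claim is interior parabolic regularity. The bounded function $Z=\Phi(t,z_2)-\Phi(t,z_1)$ solves
\[
Z_t+f'(\Phi(t,z_1))Z_{z_1}+f'(\Phi(t,z_2))Z_{z_2}=Z_{z_1z_1}+Z_{z_2z_2}
\]
in the half-plane $z_1<z_2$, and vanishes on its boundary. The maximum principle gives $Z\le\varepsilon$. By Taylor's formula, $h\Phi_z\le\varepsilon+Ch^2$ for all $h>0$ and $t\ge t_0+1$. We take $h=\sqrt\varepsilon$.
\end{proof}

\subsection{A priori estimates}
The first estimate needs no smallness. It provides a time at which the solution is almost planar, almost at rest and almost stably stratified.

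\begin{proposition}\label{Global}
There is a constant $C$ with the following property. For every $\varepsilon\in(0,1)$ there are $T=T(\varepsilon,N)$ and $t_0\in(0,T)$ such that $\nabla\phi(t_0)\in L^2$ and
\begin{equation}\label{good}
\osc\bp(t_0)+\int_{t_0}^{t_0+2}\big(\|\tp\|^2+D\big)\,dt\le\varepsilon,\qquad \int_{t_0}^\infty e^{-2\gamma(t-t_0)}\|\nabla\phi\|^2\,dt\le C .
\end{equation}
\end{proposition}

The second estimate gives exponential decay near any solution of \eqref{Kynch} whose slope is almost non-positive.

\begin{proposition}\label{Local}
There are positive constants $\delta$, $\varepsilon_1$ and $C$ with the following property. Let $\Phi$ solve \eqref{Kynch} for $t>t_1-1$, with values in $[0,1]$. Suppose that
\begin{equation}\label{small}
\Phi_z\le\frac\delta2\qquad\text{and}\qquad b(t):=\|\tp(t)\|_3+\|\bp(t)-\Phi(t)\|_3\le\varepsilon_1\qquad\text{for }t\in[t_1,t_2].
\end{equation}
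Then, for all $t\in[t_1,t_2]$,
\begin{equation}\label{apriori}
e^{2\gamma(t-t_1)}\big(\|\tp(t)\|^2+K(t)\big)+\int_{t_1}^te^{2\gamma(\tau-t_1)}\big(\|\nabla\tp\|^2+D\big)\,d\tau\le C\big(\|\tp(t_1)\|^2+K(t_1)\big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{Main}}
Let $\varepsilon$ be small, let $t_0$ be given by Proposition \ref{Global}, and set $\Phi(t)=\mathcal S_{t-t_0}\bp(t_0)$. Since $\bp_z(t_0)\in L^2(\R)$, Lemma \ref{L1D} applies and gives $\Phi_z\le\delta/2$ for $t\ge t_0+1$. By \eqref{good}, there is $t_1\in(t_0+1,t_0+2)$ with $\|\tp(t_1)\|^2+K(t_1)\le C\varepsilon$. Consider the continuous function
\[
\beta(t):=\|\tp(t)\|^2+\int_{t_0}^t\|S\|_1\,d\tau .
\]
Since $|\tp|\le1$ and $|\bp-\Phi|\le1$, the estimate \eqref{drift} gives $b\le2\beta^{1/3}$. By \eqref{drift}, the Cauchy--Schwarz inequality and the second bound in \eqref{good},
\begin{equation}\label{Sbound}
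\int_{t_0}^t\|S\|_1\,d\tau\le C\Big(\int_{t_0}^te^{2\gamma(\tau-t_0)}\big(\|\tp\|^2+D\big)\,d\tau\Big)^{1/2}.
\end{equation}
In particular $\beta(t_1)\le C\sqrt\varepsilon$. Suppose that $\beta\le(\varepsilon_1/2)^3$ on $[t_1,t_2]$. Then \eqref{apriori} holds on that interval. Together with \eqref{good} and \eqref{Sbound}, it gives $\beta\le C\sqrt\varepsilon$ on $[t_1,t_2]$, with $C$ independent of $t_2$ and $\varepsilon$. We fix $\varepsilon$ so that $C\sqrt\varepsilon<(\varepsilon_1/2)^3$. By continuity, \eqref{apriori} holds for all $t\ge t_1$.

Since $t_1\le T(\varepsilon,N)+2$, Lemma \ref{Lgrad} controls the interval $[0,t_1]$. We obtain
\[
\sup_{t\ge0}e^{2\gamma t}\big(\|\tp(t)\|^2+K(t)\big)+\int_0^\infty e^{2\gamma\tau}\big(\|\nabla\tp\|^2+D\big)\,d\tau\le C_N,
\]
which implies \eqref{decay}. Using Lemma \ref{Lgrad} once more,
\begin{equation}\label{source}
\int_t^\infty\big(\|u\|+\|\tp\|\big)\|\nabla\phi\|\,d\tau\le C_N\Big(\int_t^\infty e^{-2\gamma\tau}\|\nabla\phi\|^2\,d\tau\Big)^{1/2}\le C_N(1+t)^{1/2}e^{-\gamma t}.
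\end{equation}
The factor $(1+t)^{1/2}$ disappears if we run the argument with a slightly larger $\gamma<\gamma_*$. Now \eqref{shadow} follows from \eqref{drift}, with $t$ in place of $t_0$. The limit \eqref{L1} is proved in Appendix C. \qed

\subsection{Main ideas for the proofs of Propositions \ref{Global} and \ref{Local}}
The term $\Lambda\int\tp w\,dx$ in \eqref{energy} is too large to be absorbed. In each proof we therefore use a functional of $\phi$ whose derivative contains exactly $\int\tp w\,dx$, and we add $K/\Lambda$ to it.

For Proposition \ref{Global}, the functional counts inversions: it integrates $(\phi(x_2)-\phi(x_1))_+$ over the pairs with $x_2$ above $x_1$. This is a form of Lorenz's available potential energy \cite{Lo,WLRD}. It is also a superposition of $L^1$ quantities comparing $\phi$ with its own translates. As in Kruzhkov's doubling of variables \cite{Kr}, the flux $f$ then drops out, whatever its shape. In an infinite tube the functional may be infinite, because a heavy parcel can fall forever. We cut it off at a distance $\ell$, and we absorb the resulting error by a small quadratic correction.

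For Proposition \ref{Local}, we use a relative entropy with a weight built from the reference wave. Such weights are the basic tool of the $a$-contraction method of Kang and Vasseur \cite{KV}. Kang, Kwon and Shim \cite{KKS} supplement the weighted entropy by terms that cancel the work of a self-consistent electric force; here $K/\Lambda$ plays that role for the buoyancy. Our weight is $a=1/(\delta-\Phi_z)$. Its reciprocal almost solves the linearization of \eqref{Kynch}, so the generalized relative entropy identity of \cite{MMP} holds up to a small error.

\section{A two-point functional}
For $(x_1,x_2)\in\Omega\times\Omega$, we write $\phi_i=\phi(t,x_i)$, and similarly $u_i$ and $w_i$. Given $\ell\ge1$ and $0<\theta\le1$, set
\[
\rho:=\phi_2-\phi_1,\qquad d\nu:=\one_{\{z_2>z_1\}}e^{-(z_2-z_1)/\ell}\,dx_1dx_2,\qquad J(r):=r_++\frac\theta2r_+^2,
\]
and define
\begin{equation}\label{Q}
Q(t):=\int J(\rho)\,d\nu .
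\end{equation}
For $h\ge0$, we identify $\Omega_h:=\{z_2=z_1+h\}$ with $\Sigma\times\Sigma\times\R$, so that $\int(\cdot)\,d\nu=\int_0^\infty e^{-h/\ell}\int_{\Omega_h}(\cdot)\,dh$. The gradient along $\Omega_h$ is $\nabla_*:=(\nabla_{y_1},\nabla_{y_2},\partial_{z_1}+\partial_{z_2})$, and
\begin{equation}\label{gradrho}
|\nabla_*\rho|^2=|\nabla_y\phi(x_1)|^2+|\nabla_y\phi(x_2)|^2+\big(\phi_z(x_2)-\phi_z(x_1)\big)^2 .
\end{equation}
The dissipation associated with $Q$ is
\[
G(t):=\liminf_{n\to\infty}G_n(t),\qquad G_n(t):=n\int\one_{\{|\rho|<1/n\}}|\nabla_*\rho|^2\,d\nu .
\]
By \eqref{L1loc}, the norm $\|\phi(t)-\Psi_0\|_1$ is locally bounded in time. Since $\Psi_0$ is monotone,
\begin{equation}\label{rhoL1}
\int_{\Omega_h}|\rho|\le2\|\phi(t)-\Psi_0\|_1+h,\qquad \int_{\Omega_h}\rho=-h\big(\Psi_0(-\infty)-\Psi_0(+\infty)\big).
\end{equation}
Hence $Q$ is finite, and $\int\rho\,d\nu$ is independent of $t$. For $z_2>z_1$ we have $\rho_+\le|\phi_1-\Psi_0(z_1)|+|\phi_2-\Psi_0(z_2)|$, so
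\begin{equation}\label{Q0}
Q(0)\le3N\ell .
\end{equation}

\begin{lemma}\label{LQ}
For all $t\ge0$, with $C$ independent of $\ell$ and $\theta$,
\begin{equation}\label{Qineq}
Q(t)+\frac14\int_0^tG\,d\tau\le Q(0)+\int_0^t\!\!\int_\Omega\tp\,w\,dx\,d\tau+C\int_0^t\Big[\Big(\theta+\frac1{\theta\ell}\Big)\big(\|\tp\|^2+\|w\|^2\big)+\frac\theta\ell\,Q\Big]d\tau .
\end{equation}
\end{lemma}

\begin{proof}
On each $\Omega_h$, the function $\rho$ belongs to $L^2(0,t;H^1)$, and its time derivative belongs to $L^2(0,t;(H^1)')$. It solves, with zero Neumann data,
\begin{equation}\label{rhoeq}
\rho_t-\nabla_*\cdot\nabla_*\rho+(\partial_{z_1}+\partial_{z_2})\big(f(\phi_2)-f(\phi_1)\big)+\mathcal T=0,\qquad \mathcal T:=(u_1\cdot\nabla_{x_1}+u_2\cdot\nabla_{x_2})\rho .
\end{equation}
Note that $\int|\mathcal T|\,d\nu\le2\ell\|u\|\|\nabla\phi\|$ and $\int\mathcal T\,d\nu=0$.

\smallskip
\noindent$\bullet$ The linear part of $J$: Let
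\begin{equation}\label{sn}
s_n(r):=\frac n2r^2\quad\text{for }|r|\le\frac1n,\qquad s_n(r):=|r|-\frac1{2n}\quad\text{for }|r|>\frac1n .
\end{equation}
We test \eqref{rhoeq} with $s_n'(\rho)$ and integrate in $h$. Since $|f(\phi_2)-f(\phi_1)|\le C|\rho|$, the flux term is at most
\[
Cn\int\one_{\{|\rho|<1/n\}}|\rho|\,|\nabla_*\rho|\,d\nu\le\frac12G_n+C\int\one_{\{|\rho|<1/n\}}|\rho|\,d\nu .
\]
The time integral of the last term tends to zero, by \eqref{rhoL1} and dominated convergence. Fatou's lemma then gives
\[
\Big[\int|\rho|\,d\nu\Big]_0^t+\frac12\int_0^tG\,d\tau\le-\int_0^t\!\!\int\operatorname{sgn}(\rho)\,\mathcal T\,d\nu\,d\tau .
\]
The full gradient of $\rho$ in $(x_1,x_2)$ vanishes a.e. on $\{\rho=0\}$, and so does $\mathcal T$. Since $\int\mathcal T\,d\nu=0$, we get $\int\operatorname{sgn}(\rho)\mathcal T\,d\nu=2\int\one_{\{\rho>0\}}\mathcal T\,d\nu$. Also $|\rho|=2\rho_+-\rho$, and $\int\rho\,d\nu$ is constant. Therefore
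\begin{equation}\label{lin}
\Big[\int\rho_+\,d\nu\Big]_0^t+\frac14\int_0^tG\,d\tau\le-\int_0^t\!\!\int\one_{\{\rho>0\}}\mathcal T\,d\nu\,d\tau .
\end{equation}

\noindent$\bullet$ The quadratic part of $J$: Define
\[
q_1:=\one_{\{\rho>0\}}\int_{\phi_1}^{\phi_2}(\phi_2-s)f'(s)\,ds,\qquad q_2:=\one_{\{\rho>0\}}\int_{\phi_1}^{\phi_2}(s-\phi_1)f'(s)\,ds .
\]
Then $|q_i|\le C\rho_+^2$, $\partial_{z_1}q_1=-\rho_+\partial_{z_1}f(\phi_1)$ and $\partial_{z_2}q_2=\rho_+\partial_{z_2}f(\phi_2)$. Testing \eqref{rhoeq} with $\rho_+$, we obtain
\begin{equation}\label{quad}
\Big[\int\frac{\rho_+^2}2\,d\nu\Big]_0^t+\int_0^tP\,d\tau=-\int_0^t\!\!\int\big(\partial_{z_1}q_1+\partial_{z_2}q_2+\rho_+\mathcal T\big)\,d\nu\,d\tau,\qquad P:=\int\one_{\{\rho>0\}}|\nabla_*\rho|^2\,d\nu .
\end{equation}

\noindent$\bullet$ Integration by parts: We add $\theta$ times \eqref{quad} to \eqref{lin}. The transport terms combine into
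\[
J'(\rho)\mathcal T=\dv_{x_1}\big(J(\rho)u_1\big)+\dv_{x_2}\big(J(\rho)u_2\big).
\]
The horizontal divergences integrate to zero, because $u$ vanishes on $\partial\Omega$. Set $F_i:=J(\rho)w_i+\theta q_i$. For a.e. time, $\rho$, $w_i$ and their first derivatives lie in $L^2(\nu)$. Hence $F_i$ and $\partial_{z_i}F_i$ lie in $L^1(\nu)$, and
\[
-\int\big(\partial_{z_1}F_1+\partial_{z_2}F_2\big)\,d\nu=\int_{\Omega_0}(F_2-F_1)-\frac1\ell\int(F_2-F_1)\,d\nu .
\]
We arrive at
\begin{equation}\label{QB}
Q(t)+\int_0^t\Big(\frac G4+\theta P\Big)\,d\tau\le Q(0)+\int_0^t\sum_{j=1}^4\mathcal B_j\,d\tau,
\end{equation}
where
\begin{align*}
\mathcal B_1&:=\int_{\Omega_0}\rho_+(w_2-w_1),&
\mathcal B_2&:=\theta\int_{\Omega_0}\Big(\frac{\rho_+^2}2(w_2-w_1)+q_2-q_1\Big),\\
\mathcal B_3&:=-\frac1\ell\int J(\rho)(w_2-w_1)\,d\nu,&
\mathcal B_4&:=-\frac\theta\ell\int(q_2-q_1)\,d\nu .
\end{align*}

\noindent$\bullet$ Estimates of the terms $\mathcal B_j$: On $\Omega_0$ we have $\rho=\tp(y_2,z)-\tp(y_1,z)$. Exchanging $y_1$ and $y_2$ changes the signs of both $\rho$ and $w_2-w_1$. Since $r_+-(-r)_+=r$ and $\tp$ has zero mean on $\Sigma$,
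\[
\mathcal B_1=\frac12\int_{\Omega_0}\rho\,(w_2-w_1)=\int_\Omega\tp\,w\,dx .
\]
Since $|\rho|\le1$, we also have
\[
|\mathcal B_2|\le C\theta\big(\|\tp\|^2+\|w\|^2\big),\qquad |\mathcal B_4|\le\frac{C\theta}\ell\,Q .
\]
For $\mathcal B_3$, we use \eqref{noflux}, the Poincar\'e inequality on $\Sigma$ and $|J'(\rho)|\le2\cdot\one_{\{\rho>0\}}$. With all variables other than $y_i$ fixed, they give
\[
\Big|\int_\Sigma J(\rho)w_i\,dy_i\Big|\le C\big\|\one_{\{\rho>0\}}\nabla_{y_i}\rho\big\|_{L^2(dy_i)}\|w_i\|_{L^2(dy_i)} .
\]
As $\int w_i^2\,d\nu=\ell\|w\|^2$, it follows that
\[
|\mathcal B_3|\le\frac C{\sqrt\ell}\,P^{1/2}\|w\|\le\theta P+\frac C{\theta\ell}\|w\|^2 .
\]
Inserting these bounds into \eqref{QB} proves the lemma.
\end{proof}

\begin{corollary}\label{CQ}
Let $T\ge N$, $\ell=T^{2/3}$ and $\theta=T^{-1/3}$. Then
\begin{equation}\label{Qfinal}
\sup_{0\le t\le T}Q(t)+\int_0^T(G+D)\,dt\le CNT^{2/3}.
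\end{equation}
\end{corollary}

\begin{proof}
We add \eqref{energy}, divided by $\Lambda$, to \eqref{Qineq}. The terms $\int\tp w\,dx$ cancel. We have $\theta=1/(\theta\ell)=T^{-1/3}$ and $\theta/\ell=1/T$. By \eqref{Q0} and Lemma \ref{Lgrad}, for $t\le T$,
\[
Q(t)+\int_0^t\Big(\frac G4+\frac D\Lambda\Big)\,d\tau\le CNT^{2/3}+\frac CT\int_0^tQ\,d\tau .
\]
Gr\"onwall's inequality gives \eqref{Qfinal}.
\end{proof}

\section{Coercivity estimates and proof of Proposition \ref{Global}}

\subsection{Lower bounds for the dissipation}
We show that $G$ and $Q$ control both the horizontal fluctuation and the upward oscillation.

\begin{lemma}\label{Lcoer}
At every time with $\nabla\phi\in L^2$, and for every $\eta>0$,
\begin{align}
\|\tp\|^2&\le\eta\|\nabla\phi\|^2+C_\eta G,\label{coer1}\\
\osc\bp&\le C\big(G^{1/2}+\ell^{-2}Q\big).\label{coer2}
\end{align}
The constants do not depend on $\ell$ or $\theta$.
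\end{lemma}

\begin{proof}
For $1\le i\le n$ and an interval $W\subset\R$, put
\[
I_i:=\Big[\frac{i-1}n,\frac in\Big),\qquad E_i(W):=\{x\in\Sigma\times W:\ \phi(x)\in I_i\}.
\]
The set $\{\phi=1\}$ plays no role, since $\nabla\phi=0$ a.e. on it. On $E_i(W)\times E_i(W)$ we have $|\rho|<1/n$, and \eqref{gradrho} is symmetric in $(x_1,x_2)$. Hence, for any family of disjoint intervals $W$ of length at most $4\ell$,
\begin{equation}\label{bands}
G_n\ge c\sum_Wn\sum_{i=1}^n\int_{E_i(W)\times E_i(W)}|\nabla_*\rho|^2\,dx_1dx_2 .
\end{equation}

\noindent$\bullet$ Proof of \eqref{coer1}: Take $W=(j,j+1)$ for $j\in\mathbb Z$, and let $\Omega^j=\Sigma\times W$. By \eqref{gradrho} and two applications of the Cauchy--Schwarz inequality,
\[
n\sum_i\int_{E_i\times E_i}|\nabla_*\rho|^2\ge n\sum_i|E_i|\int_{E_i}|\nabla_y\phi|^2\ge n\sum_i\Big(\int_{E_i}|\nabla_y\phi|\Big)^2\ge\|\nabla_y\phi\|_{L^1(\Omega^j)}^2 .
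\]
The $L^1$ Poincar\'e inequality on $\Sigma$ now gives $G\ge c\sum_j\|\tp\|_{L^1(\Omega^j)}^2$. Since $H^1(\Omega^j)$ embeds compactly in $L^2(\Omega^j)$,
\[
\|\tp\|_{L^2(\Omega^j)}^2\le\eta\|\nabla\tp\|_{L^2(\Omega^j)}^2+C_\eta\|\tp\|_{L^1(\Omega^j)}^2 .
\]
Summing over $j$ gives \eqref{coer1}.

\smallskip
\noindent$\bullet$ Proof of \eqref{coer2}: Take a single interval $W=(\alpha_1,\alpha_2)$ of length at most $4\ell$, and let $m_i^\pm:=\int_{E_i(W)}(\phi_z)_\pm\,dx$. We have $(\phi_z(x_2)-\phi_z(x_1))^2\ge(\phi_z(x_1))_+(\phi_z(x_2))_-$. So \eqref{bands} yields
\begin{equation}\label{minpm}
G_n\ge cn\sum_im_i^+m_i^-\ge c\Big(\sum_i\min\{m_i^+,m_i^-\}\Big)^2 .
\end{equation}
With $\Pi_i(s):=|I_i\cap[0,s]|$, integration in $z$ gives
\[
m_i^+-m_i^-=\int_{\Sigma\times\Sigma}\big(\Pi_i(\phi(y_2,\alpha_2))-\Pi_i(\phi(y_1,\alpha_1))\big)\,dy_1dy_2 .
\]
Since $\sum_i(\Pi_i(s_2)-\Pi_i(s_1))_+=(s_2-s_1)_+$, we deduce that
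\[
\sum_i(m_i^+-m_i^-)_+\le R(\alpha_1,\alpha_2):=\int_{\Sigma\times\Sigma}\big(\phi(y_2,\alpha_2)-\phi(y_1,\alpha_1)\big)_+\,dy_1dy_2 .
\]
We write $m_i^+=\min\{m_i^+,m_i^-\}+(m_i^+-m_i^-)_+$, use \eqref{minpm}, and take the lower limit in $n$. This gives
\[
\int_{\alpha_1}^{\alpha_2}(\bp_z)_+\,dz\le CG^{1/2}+R(\alpha_1,\alpha_2).
\]
By the definition of $Q$, the integral of $R$ over $\{0<\alpha_2-\alpha_1<4\ell\}$ is at most $e^4Q$. Averaging over $\alpha_1\in(z-\ell,z)$ and $\alpha_2\in(z+2\ell,z+3\ell)$, we obtain
\begin{equation}\label{short}
\int_z^{z+2\ell}(\bp_z)_+\le C\big(G^{1/2}+\ell^{-2}Q\big)\qquad\text{for every }z\in\R .
\end{equation}
This bounds $\bp(z_2)-\bp(z_1)$ when $0\le z_2-z_1\le2\ell$.

For larger distances, let $\bp_j$ be the mean of $\bp$ over the cell $W_j=(j\ell,(j+1)\ell)$. Then
\begin{equation}\label{long}
\sum_{j\in\mathbb Z}(\bp_{j+1}-\bp_j)_+\le\ell^{-2}\sum_j\int_{W_j\times W_{j+1}}R\,d\alpha_1d\alpha_2\le C\ell^{-2}Q .
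\end{equation}
If $z_2-z_1>2\ell$, let $W_j$ and $W_k$ be the first and last cells contained in $(z_1,z_2)$. They lie in $(z_1,z_1+2\ell)$ and $(z_2-2\ell,z_2)$, respectively. In the decomposition
\[
\bp(z_2)-\bp(z_1)=\big(\bp(z_2)-\bp_k\big)+\big(\bp_k-\bp_j\big)+\big(\bp_j-\bp(z_1)\big),
\]
the outer terms are bounded by \eqref{short} and the middle one by \eqref{long}.
\end{proof}

\subsection{Proof of Proposition \ref{Global}}
Let $T\ge\max\{N,4\}$, and take $\ell$ and $\theta$ as in Corollary \ref{CQ}. Define
\[
Y(s):=\osc\bp(s)+\int_s^{s+2}\big(\|\tp\|^2+D\big)\,dt,\qquad A(s):=\int_s^\infty e^{-2\gamma(t-s)}\|\nabla\phi\|^2\,dt .
\]
By Fubini's theorem and Lemma \ref{Lgrad},
\[
\int_0^TA\,ds\le\frac1{2\gamma}\int_0^\infty e^{-2\gamma(t-T)_+}\|\nabla\phi\|^2\,dt\le CT .
\]
Hence $A\le8C$ outside a subset of $(0,T)$ of measure at most $T/8$. By Lemma \ref{Lcoer}, Corollary \ref{CQ} and Lemma \ref{Lgrad},
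\[
\frac1T\int_0^{T-2}Y\,ds\le C\eta+C_\eta NT^{-1/3}+C\big(NT^{-1/3}\big)^{1/2}.
\]
We choose $\eta$, and then $T=T(\varepsilon,N)$, so that the right-hand side is at most $\varepsilon/8$. Then $Y\le\varepsilon$ outside a subset of $(0,T-2)$ of measure at most $T/8$. Since $T-2\ge T/2$, there is $t_0\in(0,T-2)$ outside both exceptional sets with $\nabla\phi(t_0)\in L^2$. \qed

\section{Estimate of the weighted relative entropy}

\subsection{Construction of the weight}
Let $\Phi$ be as in Proposition \ref{Local}, with $\delta\in(0,1)$ to be chosen. In this section $C$ does not depend on $\delta$. On $[t_1,t_2]\times\R$ we define
\[
\omega:=\delta-\Phi_z,\qquad a:=\frac1\omega,\qquad \xi:=a\tp .
\]
By \eqref{small} and Lemma \ref{L1D}, the derivatives $\omega_t$, $\omega_z$ and $\omega_{zz}$ are bounded, and
\begin{equation}\label{ombound}
\frac\delta2\le\omega\le C,\qquad |\Phi_z|\le\omega .
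\end{equation}
Differentiating \eqref{Kynch} in $z$, we find
\begin{equation}\label{omeq}
\omega_t+\big(f'(\Phi)\omega\big)_z-\omega_{zz}=\delta f''(\Phi)\Phi_z .
\end{equation}
The weight does not depend on $y$, so $\xi$ has zero mean on each cross-section. The Poincar\'e and Sobolev inequalities therefore give
\begin{equation}\label{Icoer}
I:=\int_\Omega\omega|\nabla\xi|^2\,dx\ge\lambda_1\int_\Omega\omega\xi^2\,dx=\lambda_1\int_\Omega a\tp^2\,dx,\qquad \|\nabla\xi\|^2+\|\nabla\tp\|^2+\|\tp\|_6^2\le C_\delta I .
\end{equation}

\subsection{The identity for the weighted relative entropy}

\begin{lemma}\label{LId}
For a.e. $t\in(t_1,t_2)$,
\begin{equation}\label{Id}
\frac d{dt}\int_\Omega a\frac{\tp^2}2\,dx+I=\int_\Omega\tp\,w\,dx+\mathcal R_1+\mathcal R_2,
\end{equation}
where
\begin{align*}
\mathcal R_1&:=-\delta\int_\Omega\Big(\frac12f''(\Phi)\Phi_z\xi^2+w\xi\Big)\,dx,\\
\mathcal R_2&:=\int_\Omega\big(f(\phi)-f(\bp)-f'(\Phi)\tp\big)\xi_z\,dx+\int_\Omega(\phi-\Phi)\,u\cdot\nabla\xi\,dx .
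\end{align*}
\end{lemma}

\begin{proof}
We take $\zeta=\xi$ in \eqref{weak}. Functions of $(t,z)$ alone are orthogonal to $\xi$ and $\xi_z$ on each cross-section. Thus
\[
\frac d{dt}\int a\frac{\tp^2}2=-\frac12\int\omega_t\xi^2-\int\nabla\tp\cdot\nabla\xi+\int\big(f(\phi)-f(\bp)\big)\xi_z+\int\phi\,u\cdot\nabla\xi .
\]
Using $\tp=\omega\xi$ and integrating by parts, we have
\[
-\int\nabla\tp\cdot\nabla\xi=-I+\frac12\int\omega_{zz}\xi^2,\qquad \int f'(\Phi)\tp\,\xi_z=-\frac12\int\big(f'(\Phi)\omega\big)_z\xi^2 .
\]
By \eqref{omeq}, the three terms in $\xi^2$ add up to the first term of $\mathcal R_1$. Finally, since $-\Phi_z=\omega-\delta$,
\[
\int\Phi\,u\cdot\nabla\xi=-\int\Phi_zw\xi=\int\tp\,w-\delta\int w\xi .
\]
The terms that are left form $\mathcal R_2$.
\end{proof}

\subsection{Proof of Proposition \ref{Local}}
By \eqref{ombound} and \eqref{Icoer}, we have $\|\xi\|^2\le CI/\delta$, and so
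\[
|\mathcal R_1|\le C\delta I+\delta\|w\|\|\xi\|\le C\sqrt\delta\Big(I+\frac D\Lambda\Big).
\]
Next, $|f(\phi)-f(\bp)-f'(\Phi)\tp|\le C(|\tp|+|\bp-\Phi|)|\tp|$. H\"older's inequality, \eqref{small} and \eqref{Icoer} give
\[
|\mathcal R_2|\le Cb\,\big(\|\tp\|_6+\|u\|_6\big)\|\nabla\xi\|\le C_\delta\varepsilon_1\Big(I+\frac D\Lambda\Big).
\]
Put $\eta_0:=(1-\gamma/\gamma_*)/2$. We choose $\delta$, and then $\varepsilon_1$, so that $C\sqrt\delta+C_\delta\varepsilon_1\le\eta_0$. Define
\[
\mathcal E:=\int_\Omega a\frac{\tp^2}2\,dx+\frac K\Lambda .
\]
By \eqref{Icoer} and the definition of $D$, we have $I+D/\Lambda\ge2\gamma_*\mathcal E$. We integrate \eqref{Id} in time and add \eqref{energy} divided by $\Lambda$. The terms $\int\tp w\,dx$ cancel again. Since $1-\eta_0=\gamma/\gamma_*+\eta_0$,
\[
\mathcal E(t)+\int_s^t\Big[2\gamma\mathcal E+\eta_0\Big(I+\frac D\Lambda\Big)\Big]d\tau\le\mathcal E(s)\qquad\text{for }t_1\le s\le t\le t_2 .
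\]
Thus $\mathcal E$ has bounded variation, and $d\mathcal E+[2\gamma\mathcal E+\eta_0(I+D/\Lambda)]\,dt\le0$ as measures. We multiply by $e^{2\gamma(t-t_1)}$ and integrate. Since $\delta$ is now fixed, \eqref{ombound} and \eqref{Icoer} give \eqref{apriori}. \qed

\appendix

\section{Basic estimates for the concentration}
Let $\Psi$ be the mollification of $\Psi_0$ at a scale $L\ge1$, which is fixed in the next proof. Since $\Psi_0$ is monotone,
\[
\|\Psi-\Psi_0\|_1\le L,\qquad \|\Psi'\|_1\le1,\qquad \|\Psi'\|_\infty\le C/L,\qquad \Psi''\in L^1\cap L^\infty .
\]

\begin{lemma}\label{Lgrad}
For all $T\ge0$,
\[
\|\phi(T)-\Psi\|^2+\|\tp(T)\|^2+K(T)+\int_0^T\big(\|\nabla\phi\|^2+D\big)\,dt\le C(T+N).
\]
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $L$ until $L$ is fixed. We test \eqref{weak} with $g=\phi-\Psi$. The function $q=\int_\Psi^\phi(s-\Psi)f'(s)\,ds$ is integrable and satisfies $q_z=g\,f(\phi)_z-\Psi'(f(\phi)-f(\Psi))$. Hence $|\int g\,f(\phi)_z|\le C$. Moreover, by \eqref{noflux},
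\[
\int\phi\,u\cdot\nabla g=-\int\Psi'wg=-\int\Psi'w\tp,\qquad \int\nabla\phi\cdot\nabla g\ge\frac12\|\nabla\phi\|^2-C .
\]
It follows that
\[
\|g(T)\|^2+\int_0^T\|\nabla\phi\|^2\,dt\le N+L+CT+\frac CL\int_0^T\big(D+\|\nabla\phi\|^2\big)\,dt .
\]
On the other hand, \eqref{energy} and \eqref{Poin} give
\[
K(T)+\frac12\int_0^TD\,dt\le N+C\int_0^T\|\nabla\phi\|^2\,dt .
\]
We fix $L$ large enough to absorb the last term of the first inequality. Since $\|\tp\|\le\|g\|$, the lemma follows.
\end{proof}

The next lemma is the classical $L^1$ estimate \cite{Kr}, with source terms.

\begin{lemma}\label{LKato}
For $i=1,2$, let $\psi_i$ be a $[0,1]$-valued weak solution of $\psi_t+f(\psi)_z-\Delta\psi=S_i$ on $(s,t)\times\Omega$, with zero Neumann data and $S_i\in L^1((s,t)\times\Omega)$. Assume that, locally in $z$, $\psi_i\in L^2(s,t;H^1)$ and $\partial_t\psi_i\in L^2(s,t;(H^1)')$. Let $r=\psi_1-\psi_2$ and suppose that $r(s)\in L^1$. Then $r(t)\in L^1$, and for every $\chi=\chi(z)\ge0$ in $W^{2,\infty}(\R)$,
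\[
\int_\Omega\chi|r(t)|\le\int_\Omega\chi|r(s)|+\int_s^t\!\!\int_\Omega\Big(\chi|S_1-S_2|+C\big(|\chi'|+|\chi''|\big)|r|\Big).
\]
\end{lemma}

\begin{proof}
First let $\chi$ have compact support, and test the equation for $r$ with $\chi s_n'(r)$, where $s_n$ is given by \eqref{sn}. The terms containing $s_n''$ contribute at most $C\iint\chi|r|\one_{\{|r|<1/n\}}$, which tends to zero. The other terms give the stated inequality. Since $r$ is bounded, the inequality extends to $\chi=\exp(-\eta\sqrt{1+z^2})$ for $0<\eta<1$. For this weight $|\chi'|+|\chi''|\le C\eta\chi$. Gr\"onwall's inequality and the limit $\eta\to0$ show that $r$ is bounded in $L^1$ on $[s,t]$. General $\chi$ are then reached by dominated convergence.
\end{proof}

We apply the lemma with $\chi=1$ to $\phi$ and $\Psi$, whose sources are $-u\cdot\nabla\phi$ and $f(\Psi)'-\Psi''$. This gives
\begin{equation}\label{L1loc}
\|\phi(t)-\Psi\|_1\le\|\phi_0-\Psi\|_1+\int_0^t\big(\|u\|\|\nabla\phi\|+C\big)\,d\tau<\infty .
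\end{equation}

\section{Global existence of weak solutions}
We prove Proposition \ref{exist}. Extend $f$ and $\mu$ to Lipschitz functions on $\R$, with $\mu\ge\mu_*$. Choose divergence-free fields $v_1,v_2,\dots\in C_c^\infty(\Omega)$ that are orthonormal in $L^2$ and have dense span in $V$. We couple \eqref{weak} to the Galerkin projection of \eqref{KNS2} on the span of $v_1,\dots,v_n$, starting from the projection of $u_0$. The unknowns are $g^n=\phi^n-\Psi$ and $u^n$.

The lower-order terms in \eqref{weak} are locally Lipschitz from $(g^n,u^n)\in L^2\times\R^n$ to $(H^1)'$. The Galerkin system is an ordinary differential equation if $\Rey>0$ and a coercive linear system if $\Rey=0$. Its coefficients are Lipschitz in $g^n\in L^2$. The contraction principle gives a local solution with $g^n\in C_tL^2\cap L^2_tH^1$. Testing with $(\phi^n-1)_+$ and $(-\phi^n)_+$ shows that $0\le\phi^n\le1$. Testing the Galerkin system with $u^n$ gives \eqref{energy} with $K^n=\frac\Rey2\|u^n\|^2$. The proof of Lemma \ref{Lgrad} uses only \eqref{weak} and \eqref{energy}. So the approximate solution is global and satisfies that lemma uniformly in $n$.

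Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Put $\chi_R(z)=\chi(z/R)$ for $R\ge1$. Testing with $\chi_R^2g^n$ gives
\[
\frac d{dt}\|\chi_Rg^n\|^2\le C\|\chi_Rg^n\|^2+C\Big(\frac1R+\|\chi_R\Psi'\|_\infty^2\Big)\big(\|g^n\|^2+\|u^n\|^2\big)+C\big\|\chi_R(|\Psi'|+|\Psi''|)\big\|^2 .
\]
Hence $\sup_{t\le T}\|\chi_Rg^n\|\to0$ as $R\to\infty$, uniformly in $n$. The derivatives $g^n_t$ are bounded in $L^2(0,T;(H^1)')$. By the Aubin--Lions lemma, a subsequence of $g^n$ converges strongly in $L^2((0,T)\times\Omega)$ for every $T$. We may also assume that $u^n\rightharpoonup u$ in $L^2(0,T;V)$. If $\Rey>0$, the coefficients $\int u^n\cdot v_j\,dx$ are equicontinuous in time. Thus $u^n(t)\rightharpoonup u(t)$ in $H$ for every $t$, and $u^n\to u$ strongly in $L^2_{\rm loc}$. These convergences give (i) and (ii) of Definition \ref{def:weak}.

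Finally, $\int_0^t\!\int\tp^nw^n$ converges for every $t$, and \eqref{energy} bounds $K^n$ in $BV(0,T)$. By Helly's theorem, a subsequence of $K^n$ converges pointwise to some $K\ge\frac\Rey2\|u\|^2$. To pass to the limit in $\int_s^tD^n\,d\tau$, split $(s,t)$ according to which of $\mu_*\|\nabla u\|^2$ and $2\kappa K$ is larger. We use weak lower semicontinuity on the first set and Fatou's lemma on the second. This gives (iii). \qed

\section{Time-asymptotic behavior}

\subsection{Proof of \eqref{L1}}
We apply Lemma \ref{LKato} to $\phi$ and $\bp$. The difference of their sources is $F:=-u\cdot\nabla\phi-S$. By \eqref{drift} and \eqref{source}, it belongs to $L^1((0,\infty)\times\Omega)$. Also $\|\tp(0)\|_1\le2N$. The choice $\chi=1$ gives $\sup_t\|\tp(t)\|_1\le C_N$. With the cutoff $\chi_R$ of Appendix B, and with \eqref{decay} on $\{|z|<2R\}$, we obtain
\[
\|\tp(t)\|_1\le C_N\sqrt R\,e^{-\gamma t}+\int_\Omega\chi_R|\tp(0)|\,dx+\int_0^\infty\!\!\int_\Omega\chi_R|F|\,dx\,d\tau+\frac{C_Nt}R .
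\]
For $R=t^2$, every term on the right tends to zero as $t\to\infty$. This completes the proof of Theorem \ref{Main}. \qed

\subsection{Proof of Corollary \ref{Front}}
We use the following theorem of Freist\"uhler and Serre \cite{FS}. \emph{Let $f$ be smooth, let $U(z-\sigma t)$ be a bounded traveling wave of \eqref{Kynch} with limits $\phi_-\ne\phi_+$, and let $\psi$ be bounded with $\psi-U\in L^1(\R)$. Then}
\[
\lim_{t\to\infty}\big\|\mathcal S_t\psi-U(\cdot-\sigma t-X_\psi)\big\|_{L^1(\R)}=0,\qquad X_\psi:=\frac1{\phi_--\phi_+}\int_\R(\psi-U)\,dz .
\]

By \eqref{L1loc} and the monotonicity of $U$, the norm $\|\phi(t)-U(\cdot-\sigma t)\|_1$ is locally bounded in time. The function $r=\bp-U(\cdot-\sigma t)$ satisfies
\[
r_t+\partial_z\int_\Sigma\big(f(\phi)-f(U(z-\sigma t))+\tp\,w\big)\,dy=r_{zz}.
\]
Both $r$ and the flux are integrable on $(0,T)\times\R$. Hence $\int_\R r(s)\,dz=(\phi_--\phi_+)X$ for every $s\ge0$. We apply the quoted theorem to $\psi=\bp(s)$ and the profile $U(\cdot-\sigma s)$, and obtain
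\[
\lim_{t\to\infty}\big\|\mathcal S_{t-s}\bp(s)-U(\cdot-\sigma t-X)\big\|_{L^1(\R)}=0 .
\]
Together with \eqref{shadow} and \eqref{L1}, this gives
\[
\limsup_{t\to\infty}\big\|\phi(t)-U(\cdot-\sigma t-X)\big\|_1\le C_Ne^{-\gamma s}.
\]
Letting $s\to\infty$ proves the case $p=1$. The other cases follow because $\phi$ and $U$ take values in $[0,1]$. \qed

\end{document}
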